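# Unlike powers in arithmetic progression: a short proof of finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin, Győry, Hajdu and Tengely proved that, for fixed $k\ge 4$ and $L\ge 2$, only finitely many primitive $k$-term arithmetic progressions consist of perfect powers with exponents between $2$ and $L$. We give a short proof of this theorem and of their generalization to almost perfect powers. The reduction to Faltings' theorem comes down to computing the discriminants of two polynomials. The theorems of Darmon–Granville, Beckmann and Chevalley–Weil are not used.

## 1. Introduction

Fermat claimed, and Euler proved, that a non-constant arithmetic progression of squares has at most three terms. For $l$-th powers with $l\ge3$, even three terms occur only trivially, by work of Darmon and Merel [DM]. When the exponent may change from term to term, Hajdu [H] bounded the length of a primitive progression in terms of the largest exponent. Here an integral progression $(h_0,\dots,h_{k-1})$ is called *primitive* if $\gcd(h_0,h_1)=1$. Our subject is the following theorem of Bruin, Győry, Hajdu and Tengely [BGHT].

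**Theorem 1.** *Fix $k\ge4$ and $L\ge2$. The set of primitive arithmetic progressions $(x_0^{l_0},\dots,x_{k-1}^{l_{k-1}})$ with $x_i\in\mathbb Z$ and $2\le l_i\le L$ is finite.*

We also prove their general version. For a finite set $S$ of primes, let $\mathbb Z_S^*$ denote the non-zero integers whose prime factors all lie in $S$.

**Theorem 2.** *Fix integers $k\ge3$, $L\ge2$, $D\ge1$ and a finite set $S$ of primes. Only finitely many arithmetic progressions $(h_0,\dots,h_{k-1})$ have the following properties:*

1. *$h_i=\eta_ix_i^{l_i}$ with $\eta_i\in\mathbb Z_S^*$, $x_i\in\mathbb Z$ and $2\le l_i\le L$, for every $i$;*
2. *$\gcd(h_0,h_1)\le D$;*
3. *$\sum_{i=0}^{k-1}(1-1/l_i)>2$.*

The last condition is equivalent to the one in [BGHT]. It always holds for $k\ge5$, it excludes only the exponents $(2,2,2,2)$ for $k=4$, and it reads $1/l_0+1/l_1+1/l_2<1$ for $k=3$. The same paper has a separate, computer-assisted determination of the primitive progressions of squares and cubes, which we do not reprove.

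The proof of Theorem 2 in [BGHT] applies the theorem of Darmon and Granville [DG] to triples of terms and forms fibre products of the resulting curves. Theorem 2 also follows from Darmon's finiteness theorem for $M$-curves [Da]. In both cases the main work lies in the quoted theorem. One takes a branched covering of the line, descends it to a number field, and controls the primes that ramify in its fibres. The theorems of Hermite and Faltings then give finiteness. In [DG] the ramification is controlled by a theorem of Beckmann [Be]. Corvaja, Turchet and Zannier [CTZ] simplified this step by using instead a Chevalley–Weil theorem for integral points on quasi-projective varieties.

We keep the plan of Darmon and Granville, but need no theorem on fields of definition of coverings or on the ramification in their fibres. Over $\mathbb C$, we choose two generators of the function field of the covering that vanish simply at every ramification point. When they are specialized at a progression, they become divisible by $x_0x_1\cdots x_{k-1}$. Dividing by this product leaves two monic polynomials whose discriminants are coprime outside a fixed set of primes. Only finitely many polynomial identities are involved, so the Nullstellensatz takes us from $\mathbb C$ to a number field. There are no fibre products, integral models or $p$-adic arguments, and all $k$ are treated together.

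The use of several discriminants without a common zero is borrowed from the classical proof of the Chevalley–Weil theorem for unramified coverings (see [La, §2.8]). What we add is the choice of generators, which makes this device work directly for a ramified covering. It may be viewed as an explicit form of Abhyankar's lemma.

**Remark.** A solution of $ax^p+by^q=cz^r$ with $abc\ne0$ and $\gcd(x,y,z)=1$ gives the progression $(2ax^p,\,cz^r,\,2by^q)$, in which $\gcd(h_0,h_1)$ divides $2abc$. So we also reprove the finiteness theorem of [DG] for $1/p+1/q+1/r<1$. This includes the Mordell conjecture over $\mathbb Q$ for diagonal plane curves of degree at least $4$, which explains why Faltings' theorem remains an input.

## 2. Auxiliary results

We quote four standard results. The first is Riemann's existence theorem, which we need only over $\mathbb C$ (see [V, Theorem 2.13]).

**Theorem A.** *Let $a_0,\dots,a_{k-1}$ be distinct complex numbers, and let $G$ be a finite group generated by elements $g_i$ of order $l_i$ with $g_0\cdots g_{k-1}=1$. Then there is a Galois extension $E/\mathbb C(T)$ with group $G$ in which every place above $T=a_i$ has ramification index $l_i$, and all other places, including those above $\infty$, are unramified.*

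The next two are due to Hermite (see [N, Theorem III.2.13]) and Faltings [F].

**Theorem B.** *There are only finitely many number fields of bounded degree that are unramified outside a given finite set of primes.*

**Theorem C.** *A geometrically irreducible curve of geometric genus at least $2$ over a number field $M$ has only finitely many $M$-rational points.*

Euler's theorem (see [M, p. 21]) is needed only for the exponents $(2,2,2,2)$ in Theorem 1.

**Theorem D.** *An arithmetic progression of four integer squares is constant.*

For the rest of this section, fix $k\ge3$ and integers $l_0,\dots,l_{k-1}\ge2$. The first lemma is known from the solution of Fenchel's conjecture (see [Fo]). We include the familiar proof by traces (compare [Ma]).

**Lemma 1.** *There is a finite group generated by elements $g_0,\dots,g_{k-1}$ of orders $l_0,\dots,l_{k-1}$ whose product is $1$.*

*Proof.* Take a finite field $\mathbb F$ containing elements $\zeta_i$ of multiplicative order $2l_i$. A matrix in $\mathrm{SL}_2(\mathbb F)$ with trace $\zeta_i+\zeta_i^{-1}$ has the distinct eigenvalues $\zeta_i^{\pm1}$, so its image in $\mathrm{PSL}_2(\mathbb F)$ has order $l_i$. Put
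$$
g_1=\begin{pmatrix}\zeta_1&1\\0&\zeta_1^{-1}\end{pmatrix},\qquad
g_2=\begin{pmatrix}\zeta_2&0\\b&\zeta_2^{-1}\end{pmatrix},\qquad
g_i=\begin{pmatrix}\zeta_i&0\\0&\zeta_i^{-1}\end{pmatrix}\quad(i\ge3),
$$
and $g_0=(g_1\cdots g_{k-1})^{-1}$. With $\lambda=\prod_{i\ge3}\zeta_i$, the trace of $g_0$ is $\lambda(\zeta_1\zeta_2+b)+(\lambda\zeta_1\zeta_2)^{-1}$. Choose $b\in\mathbb F$ so that this equals $\zeta_0+\zeta_0^{-1}$, and take the subgroup of $\mathrm{PSL}_2(\mathbb F)$ generated by the images of the $g_i$. ∎

The second lemma supplies the two polynomials. Write $H_i=A+iB$ for the terms of the generic progression.

**Lemma 2.** *There exist a number field $K$, a positive common multiple $n$ of the $l_i$, integers $s_1,s_2\ge0$, and polynomials*
$$
F_j(A,B,Y)=Y^n+\sum_{\nu=1}^n f_{j\nu}(A,B)\,Y^{n-\nu}\qquad(j=1,2),
$$
*with $f_{j\nu}\in K[A,B]$ homogeneous of degree $s_j\nu$, such that:*

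*(a) each $H_i$ divides $f_{j\nu}$ with multiplicity at least $\nu/l_i$, and with multiplicity exactly $n/l_i$ when $\nu=n$;*

*(b) $\operatorname{disc}_Y F_j=Q_j\prod_i H_i^{\,n(n-1)/l_i}$, where the ideal $(Q_1,Q_2)$ of $K[A,B]$ contains $A^m$ and $B^m$ for some $m\ge1$;*

*(c) for some $\rho\in K(T)[Y]$, the polynomial $F_2(T,1,Y)$ divides $F_1(T,1,\rho(T,Y))$ in $K(T)[Y]$.*

*Proof.* It suffices to find such data with $\mathbb C$ in place of $K$. Indeed, write $\rho$ with a monic denominator in $T$, clear this denominator in (c), and fix the degrees of all polynomials involved, including the cofactors implicit in (a)–(c). The conditions then become a finite system of polynomial equations and inequations over $\mathbb Q$ in the coefficients. By the Nullstellensatz, such a system has an algebraic solution if it has a complex one.

By Lemma 1 and Theorem A there is an extension $E/\mathbb C(T)$, of degree $n$ say, with ramification index $l_i$ at every place above $T=-i$ and no other ramification. There are $n/l_i$ places above $-i$, and the completion at each of them is $\mathbb C((Z))$ with $Z^{l_i}=T+i$.

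Let $\Sigma\subset\mathbb P^1(\mathbb C)$ be any finite set containing $\infty$ and the points $-i$. Number the places above each point of $\Sigma$ by $\mu=1,2,\dots$. By weak approximation there is $z\in E$ such that

- $z=\mu Z+O(Z^2)$ at the $\mu$-th place above each point $-i$;
- $z$ has the value $\mu$ at the $\mu$-th place above each other point of $\Sigma$.

No pole of $z$ lies above $\Sigma$. Hence there is a monic $w\in\mathbb C[T]$, of degree $s$ say, with no zero in $\Sigma$, such that $y=wz$ is integral over $\mathbb C[T]$. Let
$$
Y^n+f_1(T)Y^{n-1}+\dots+f_n(T)\in\mathbb C[T][Y]
$$
be the characteristic polynomial of $y$, and let $\Delta(T)$ be its discriminant. At the points of $\Sigma$, the expansions of its $n$ roots have the leading terms
$$
\begin{array}{lll}
\mu\,T^s & (1\le\mu\le n) & \text{at } \infty,\\[2pt]
\mu\,\zeta\, w(-i)\,(T+i)^{1/l_i} & (1\le\mu\le n/l_i,\ \zeta^{l_i}=1) & \text{at } -i,\\[2pt]
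\mu\, w(a) & (1\le\mu\le n) & \text{at any other } a\in\Sigma .
\end{array}
$$
In each row the $n$ coefficients are distinct and non-zero. The first row therefore gives $\deg f_\nu\le s\nu$ and $\deg\Delta=sn(n-1)$. In particular $\Delta\neq0$, so $E=\mathbb C(T)(y)$. The second row gives
$$
\operatorname{ord}_{-i}f_\nu\ge \frac{\nu}{l_i},\qquad
\operatorname{ord}_{-i}f_n=\frac{n}{l_i},\qquad
\operatorname{ord}_{-i}\Delta=\frac{n(n-1)}{l_i},
$$
and the third gives $\Delta(a)\ne0$.

Now replace each $f_\nu(T)$ by the form $B^{s\nu}f_\nu(A/B)$. The resulting polynomial $F(A,B,Y)$ satisfies (a), and its discriminant is
$$
B^{sn(n-1)}\Delta(A/B)=Q\prod_iH_i^{\,n(n-1)/l_i},
$$
where the form $Q$ has no zero in $\Sigma$.

Carry out this construction once to obtain $y_1,F_1,Q_1$. Add the zeros of $Q_1$ to $\Sigma$ and repeat it to obtain $y_2,F_2,Q_2$. The forms $Q_1$ and $Q_2$ have no common zero in $\mathbb P^1(\mathbb C)$, which gives (b). Finally, $y_2$ generates $E$, so $y_1=\rho(T,y_2)$ for some $\rho\in\mathbb C(T)[Y]$. Since $F_2(T,1,Y)$ is the minimal polynomial of $y_2$, this gives (c). ∎

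## 3. Proofs of the Theorems

We prove Theorem 2 first and then deduce Theorem 1.

*Proof of Theorem 2.* There are finitely many possible exponent vectors, so we may fix $(l_0,\dots,l_{k-1})$ and apply Lemma 2 to it. Choose a positive integer $N$ divisible by $D!$, by the primes in $S$ and by the discriminant of $K$, such that all polynomials and cofactors in (a) and (b) have coefficients in $R=\mathcal O_K[1/N]$.

Put $d=h_1-h_0$. A constant progression has $|h_0|\le D$, so we may assume $d\ne0$. Set $t=h_0/d$. As $\gcd(h_0,d)\le D$, each value of $t$ comes from at most $2D$ progressions, and it suffices to show that only finitely many $t$ occur. We may thus also assume that $t$ is neither one of the points $-i$ nor a pole of a coefficient of $\rho$. Then $x=x_0x_1\cdots x_{k-1}$ is non-zero.

Consider the monic polynomials
$$
G_j(Y)=x^{-n}F_j(h_0,d,xY)=Y^n+\sum_{\nu=1}^n\frac{f_{j\nu}(h_0,d)}{x^\nu}\,Y^{n-\nu}\qquad(j=1,2).
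$$
We have $H_i(h_0,d)=h_i=\eta_ix_i^{l_i}$. By (a), the number $f_{j\nu}(h_0,d)$ is divisible in $R$ by $\prod_i h_i^{\lceil\nu/l_i\rceil}$, and hence by $x^\nu$. So $G_j\in R[Y]$. By (b), the $x_i$ cancel from the discriminant:
$$
\operatorname{disc}G_j
=x^{-n(n-1)}\,Q_j(h_0,d)\prod_ih_i^{\,n(n-1)/l_i}
=Q_j(h_0,d)\prod_i\eta_i^{\,n(n-1)/l_i}.
$$
The $\eta_i$ are units of $R$, so the ideal generated by these two discriminants contains $h_0^m$ and $d^m$. Since $\gcd(h_0,d)$ is also a unit of $R$, we obtain
$$
(\operatorname{disc}G_1,\ \operatorname{disc}G_2)=R. \tag{1}
$$

Let $\theta_2$ be a root of $F_2(t,1,Y)$. By (c), $\theta_1=\rho(t,\theta_2)$ is a root of $F_1(t,1,Y)$, and $K(\theta_1)\subseteq K(\theta_2)$. The field $K(\theta_j)$ is generated over $K$ by $d^{s_j}\theta_j/x$, which is a root of $G_j$. A prime of $R$ that ramified in $K(\theta_1)$ would ramify in both fields. It would then divide both discriminants, contrary to (1).

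Thus $K(\theta_1)$ is unramified over $\mathbb Q$ at every prime not dividing $N$, and its degree is at most $n[K:\mathbb Q]$. By Theorem B, all these fields lie in one number field $M$, independent of the progression. So $(t,\theta_1)$ is an $M$-rational point of the fixed plane curve
$$
\mathcal C:\quad F_1(T,1,Y)=0 .
$$
Enlarge $M$ so that every geometrically irreducible component of $\mathcal C$ is defined over it. By Theorem C, it remains to check that each component has geometric genus $g\ge2$.

Since $F_1$ is monic in $Y$, the function $T$ is non-constant on the component, of degree $n_0$ say. By (a), the Newton polygon of $F_1(T,1,Y)$ at $T=-i$ is a single segment, and all roots have order $1/l_i$ there. At every place of the component above $-i$ we therefore have $\operatorname{ord}(T+i)=l_i\operatorname{ord}Y$, so the ramification index is a multiple of $l_i$. Hence there are at most $n_0/l_i$ such places, and the Riemann–Hurwitz formula gives
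$$
2g-2\ \ge\ -2n_0+\sum_{i=0}^{k-1}\Bigl(n_0-\frac{n_0}{l_i}\Bigr)\ >\ 0
$$
by the third hypothesis of the theorem. ∎

*Proof of Theorem 1.* Theorem 2 with $S=\emptyset$ and $D=1$ covers every case except $k=4$ with all exponents equal to $2$. In that case Theorem D and primitivity leave only $(1,1,1,1)$. ∎
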